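# Local Lyapunov Functionals for the Complex Ginzburg-Landau Equation: Exact Construction and Obstructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine where the one-dimensional Complex Ginzburg-Landau equation admits a Lyapunov functional whose density depends on finitely many derivatives of the field. In the Benjamin-Feir stable regime we construct one. It is exactly monotone for weakly modulated fields whose local wavenumber ranges over any compact interval of stable plane waves, with constants independent of the system size. In the Benjamin-Feir unstable regime, every such functional has zero second variation at the uniform oscillation. Hence no finite extension of Graham's gradient expansion is exact in phase turbulence. If the two dispersion coefficients differ, the same degeneracy holds at the zero field, and an analytic functional that is monotone for all fields must be constant. The obstructions come from an entropy condition for slowly modulated waves.

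## I. INTRODUCTION

Above threshold, the Complex Ginzburg-Landau equation (CGLE) can be scaled to

$$\partial_tA=V[A]\equiv A+(1+ic_1)A_{xx}-(1+ic_2)|A|^2A. \tag{1.1}$$

We take periodic boundary conditions on an interval of length $L$. The dynamics ranges from relaxation towards plane waves to phase and defect turbulence [1]. On the line $c_1=c_2$, the free energy

$$F_{GL}=\int\left(|A_x|^2-|A|^2+\tfrac12|A|^4\right)dx$$

decreases along all solutions [1,2]. Away from this line, Graham, Tél and Descalzi computed an approximate Lyapunov functional $\Phi$ by a gradient expansion in polar coordinates [3,4].

Montagne, Hernández-García and San Miguel tested $\Phi$ numerically [5]. They found it monotone in non-chaotic regimes as long as $A$ does not vanish, slightly but systematically inexact in phase turbulence, and ill-defined at phase singularities. They proposed two remedies: adding terms to the expansion, and expanding in the real and imaginary parts of $A$ so that zeros are allowed.

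To our knowledge neither proposal has been settled, and no exact local functional is known for $c_1\ne c_2$. A recent Lyapunov functional for the local wavenumber concerns a reduced equation with $c_1=c_2$ [6]. Nonlinear stability of plane waves has been proved by semigroup estimates [7]. Conley's construction of Lyapunov functions [8] says nothing about locality. Graham and Tél showed that smooth solutions of their Hamilton-Jacobi equation are exceptional in finite dimensions [9], but monotonicity is a much weaker requirement than that equation.

Here we prove a theorem for each of the three regimes of Ref. [5].

1. Throughout the Benjamin-Feir (BF) stable region, $1+c_1c_2>0$, there is an exact local Lyapunov functional around the band of stable waves.
2. Throughout the BF unstable region, $1+c_1c_2<0$, no finite number of additional terms makes $\Phi$ exact.
3. For $c_1\ne c_2$, no nondegenerate local Lyapunov functional is smooth at $A=0$, even on fields of arbitrarily small amplitude and gradient. A nonconstant analytic one, valid for all fields, exists if and only if $c_1=c_2$.

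Section II fixes the definitions and states the theorems. Section III derives the entropy condition behind the negative results. Sections IV, V and VI treat the stable regime, phase turbulence and phase singularities. Section VII contains the conclusions.

## II. LOCAL LYAPUNOV FUNCTIONALS

### A. Definitions

A *local functional* is

$$F[A]=\int_0^Lf(A,A_x,\dots,\partial_x^nA)\,dx,$$

where $n$ is arbitrary and $f$ is real, smooth, independent of $L$, and invariant under constant rotations of the phase. Write $z\cdot z'={\rm Re}(\bar zz')$ and let $E$ be the variational derivative of $F$, so that $\dot F=\int E\cdot V\,dx$. The $N$-*jet* of $A$ at a point is $(A,\dots,\partial_x^NA)$.

We call $F$ a *local Lyapunov functional near a set $K$ of fields* if there are $N$ and $\delta>0$ with the following property. For every $L$, and every smooth $L$-periodic field whose $N$-jet is everywhere within $\delta$ of the jets of $K$, the functional is defined and $\dot F\le0$. We require neither strict decrease, nor a lower bound, nor a Hamilton-Jacobi equation.

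The *Hessian* of $F$ at a field is the quadratic term of its Taylor expansion. We say that it vanishes if it does so for every $L$.

### B. Travelling waves

The travelling waves (TW) are

$$A_k=\sqrt\rho\,e^{i(kx-\omega t)},\qquad \rho=1-k^2,\qquad \omega(k)=c_2+(c_1-c_2)k^2.$$

Where $A\ne0$ we put $X=\ln A=u+i\varphi$, and also regard $X$ as the real vector $(u,\varphi)$. A perturbation of $A_k$ with wavenumber $\xi$ obeys $\partial_t\hat X=M\hat X$. With $s=\xi^2$,

$$M=\begin{pmatrix}-s-2ikc_1\xi-2\rho&c_1s-2ik\xi\\ -c_1s+2ik\xi-2\rho c_2&-s-2ikc_1\xi\end{pmatrix}. \tag{2.1}$$

Set $-{\rm tr}\,M=\alpha=\alpha_1+i\alpha_2$ and $\det M=\beta=\beta_1+i\beta_2$. Then

$$\alpha_1=2(\rho+s),\qquad \alpha_2=4kc_1\xi,\qquad \beta_2=4\rho k(c_1-c_2)\xi,$$

$$\beta_1=s\left[(1+c_1^2)(s-4k^2)+2\rho(1+c_1c_2)\right].$$

By the Routh-Hurwitz criterion, the mode decays if

$$h\equiv\alpha_1^2\beta_1+\alpha_1\alpha_2\beta_2-\beta_2^2\equiv4sH(k,s)$$

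is positive, and one eigenvalue has positive real part if $h<0$. The function $H$ is a cubic in $s$ with leading coefficient $1+c_1^2$, and

$$H(k,0)=2\rho^2\left[\rho(1+c_1c_2)-2k^2(1+c_2^2)\right].$$

The *stable band* is the open set

$$S=\{k\in(-1,1):H(k,s)>0\text{ for all }s\ge0\}.$$

It accounts for both the Eckhaus and the short-wave instabilities. It contains $k=0$ exactly when $1+c_1c_2>0$.

The distance from the family of TW is measured by

$$q=\varphi_x,\qquad w=u-\tfrac12\ln(1-q^2),\qquad Y_j=(w,u_x,\partial_x^2X,\dots,\partial_x^jX).$$

The vector $Y_j$ ($j\ge2$) vanishes identically only on TW.

### C. Results

**Theorem 1.** *Let $I\subset S$ be a compact interval. There are a smooth function $\eta$ with $\eta''>0$, a smooth symmetric matrix $\Sigma$, and constants $c,\delta>0$, all independent of $L$, such that*

$$F=\int\left[\eta(q)+Y_5\cdot\Sigma(q)Y_5\right]dx \tag{2.2}$$

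*satisfies*

$$\dot F\le-c\int|Y_6|^2dx$$

*whenever $q(x)\in I$ and $|Y_3(x)|\le\delta$ for all $x$. The Hessian of $F$ at each TW with $k\in I$ is positive, except on constant phase shifts.*

A TW with a growing sideband cannot have the last property. The band $S$ is therefore optimal, up to marginally stable waves.

**Theorem 2.** *Let $1+c_1c_2<0$. Every local Lyapunov functional near the uniform oscillation $\{A=e^{i\varphi_0}\}$ has vanishing Hessian at $A=1$.*

**Theorem 3.** *Let $c_1\ne c_2$, and put $K_*=\{ze^{ikx}:|z|^2+k^2\le1\}$.*

*(i) Every local Lyapunov functional near $A=0$ has vanishing Hessian at $A=0$.*

*(ii) Every local Lyapunov functional near $K_*$ has density equal to $f(0)$ on all of $K_*$. It thus gives the same value to $A=0$ and to every TW.*

*(iii) If moreover $f$ is real analytic, then $E\equiv0$ near $K_*$. If $f$ is analytic everywhere, for example polynomial, then $F[A]=Lf(0)$ for all $A$.*

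## III. AN ENTROPY CONDITION FOR THE CGLE

In this section $F$ is a local Lyapunov functional near all the fields considered.

### A. Plane and modulated waves

Let $\psi(r,k)$ be the value of $f$ on $re^{ikx}$. These fields evolve with $k$ fixed and $\dot r=r(1-k^2-r^2)$, so

$$r(1-k^2-r^2)\,\psi_r\le0. \tag{3.1}$$

Hence $\psi_r=0$ at $r=\sqrt\rho$. On $re^{ikx}$ the field $E$ is a constant multiple of $e^{ikx}$, and phase invariance makes the constant real. Thus $E=0$ on every TW. By phase invariance, $E=0$ at $A=0$ as well. We write $\phi(k)=\psi(\sqrt\rho,k)$.

More generally, a *wave* is a solution

$$A=e^{i(kx-\omega t)}W(\xi x-\Omega t),$$

with $W$ of period $2\pi$ and $\xi\ne0$. Its profile solves

$$\mathcal G\equiv(1+i\omega)W+\Omega W'+(1+ic_1)(ik+\xi\partial_\theta)^2W-(1+ic_2)|W|^2W=0.$$

Let $\bar F(W,k,\xi)$ be the spatial mean of $f$ on $e^{ikx}W(\xi x)$, and set

$$J_1=\partial_k\bar F,\qquad J_2=\partial_\xi\bar F\qquad(W\text{ fixed}).$$

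Such a field is periodic when $k/\xi$ is rational. By continuity, $\bar F$ is nonincreasing in time for all $k/\xi$.

We call a wave *critical* if $E=0$ on it, and *regular* if the derivative of $\mathcal G$ with respect to $(W,\omega,\Omega)$ is onto.

**Lemma 1.** *Along any smooth closed curve of critical waves,*

$$\oint\left(J_1\,d\omega+J_2\,d\Omega\right)=0. \tag{3.2}$$

*Proof.* Integration by parts writes the variation of $f$ in a direction $B$ as $E\cdot B+\partial_x\mathcal B(A;B)$, with $\mathcal B$ linear in the jet of $B$. Define the Noether currents $\mathcal J=\mathcal B(A;iA)$ and $\mathcal H=\mathcal B(A;A_x)-f$. For every field,

$$E\cdot iA=-\mathcal J_x,\qquad E\cdot A_x=-\mathcal H_x. \tag{3.3}$$

On a critical wave both currents are therefore constant.

To evaluate them, vary $k$ and $\xi$ in $A=e^{ikx}W(\xi x)$. The directions are $x\,iA$ and $x(A_x-ikA)/\xi$. For either factor $B$ multiplying $x$, the difference $\mathcal B(A;xB)-x\mathcal B(A;B)$ is periodic. In the variation of $\xi$, the secular term $xf_x/\xi$ appears on both sides and cancels. Averaging gives

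$$J_1=\mathcal J,\qquad \xi J_2=\mathcal H+\bar F-k\mathcal J. \tag{3.4}$$

On a wave, $V=-i\nu A-vA_x$ with $v=\Omega/\xi$ and $\nu=\omega-vk$.

Parametrize the curve by $\sigma\in\mathbb R/\mathbb Z$ and consider

$$A_L(x)=e^{i\vartheta_1(x)}W(\vartheta_2(x);x/L).$$

Here $\vartheta_1'$ and $\vartheta_2'$ equal $k(x/L)$ and $\xi(x/L)$ plus constants of size $O(1/L)$, chosen so that $A_L$ is $L$-periodic. At each point, every jet of $A_L$ is within $O(1/L)$ of a jet of the wave with $\sigma=x/L$. Therefore $E$ and $V+i\nu A+vA_x$ are both $O(1/L)$, and (3.3) gives

$$\dot F[A_L]=\int_0^L(\nu\mathcal J_x+v\mathcal H_x)\,dx+O(1/L)=-\oint(\mathcal J\,d\nu+\mathcal H\,dv)+O(1/L).$$

Criticality gives $d\bar F=J_1dk+J_2d\xi$ along the curve. Together with (3.4), this yields

$$\mathcal J\,d\nu+\mathcal H\,dv=J_1d\omega+J_2d\Omega-d(v\bar F).$$

Since $\dot F[A_L]\le0$ for large $L$, the integral in (3.2) is nonnegative. Reversing the curve shows that it is zero. ∎

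**Lemma 2.** *Let regular waves form a smooth family labelled by $(k,\xi)$ in an open set, and let $\mathcal F(k,\xi)$ be the value of $\bar F$ on them. Then they are critical, $\nabla\mathcal F=(J_1,J_2)$, and*

$$\omega_\xi\mathcal F_{kk}+(\Omega_\xi-\omega_k)\mathcal F_{k\xi}-\Omega_k\mathcal F_{\xi\xi}=0. \tag{3.5}$$

*Proof.* By symmetry, $D_W\bar F$ annihilates $iW$ and $W'$, which are the derivatives of $\mathcal G$ in $\omega$ and $\Omega$. For any nearby profile, the time derivative of $\bar F$ is thus $D_W\bar F\,[\mathcal G]$. This is nonpositive and vanishes at the wave, so its derivative in $W$ vanishes there. Hence $D_W\bar F$ also annihilates the range of $D_W\mathcal G$. Regularity gives $D_W\bar F=0$, that is, $E=0$, and so $\nabla\mathcal F=(J_1,J_2)$.

By Lemma 1, the form $\mathcal F_kd\omega+\mathcal F_\xi d\Omega$ is closed. This is (3.5). ∎

Equation (3.5) says that $\mathcal F$ is an entropy, in the sense of Friedrichs and Lax, for Whitham's modulation equations $k_t+\omega_x=0$, $\xi_t+\Omega_x=0$ [10]. Those notions are classical. Lemma 2 makes them an exact constraint on $F$, without assuming that the modulation equations approximate the dynamics.

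### B. Quadratic forms at the uniform oscillation

For $k=0$ and $c_1\ne0$, the eigenvalues and eigenvectors of (2.1) are

$$\lambda_\pm=-1-s\pm\sqrt\Delta,\qquad e_\pm=(c_1s,\,1\pm\sqrt\Delta),\qquad \Delta=1+c_2^2-(c_1s+c_2)^2.$$

As a polynomial in $\xi$, $\Delta$ has four simple roots.

**Lemma 3.** *Let $c_1\neq0$. Let $\mathcal Q$ be the integral of a constant-coefficient quadratic form in a jet of $X$, with $\dot{\mathcal Q}\le\kappa\mathcal Q$ along the linearized flow at $A=1$ for some $\kappa\ge0$. Suppose $\mathcal Q$ vanishes on the modes $e_+$, or on the modes $e_-$, for $\xi$ in an open interval where $\Delta>0$. Then $\mathcal Q\equiv0$.*

*Proof.* The symbol $g(\xi)$ of $\mathcal Q$ is a Hermitian polynomial matrix, so $e_\pm^Tge_\pm=p_0\pm p_1\sqrt\Delta$ with polynomials $p_0,p_1$. Since $\Delta$ is not a square, $p_0=p_1=0$.

On the mode $z_+e_++z_-e_-$, the form is therefore proportional to ${\rm Re}(\bar z_+z_-\,e_+^Tge_-)$, and $\dot{\mathcal Q}=-2(1+s)\mathcal Q$. The hypothesis gives $\mathcal Q\ge0$ for all $z_\pm$, which forces $e_+^Tge_-=0$. So $g$ vanishes on an interval, and hence identically. ∎

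## IV. THE BENJAMIN-FEIR STABLE REGIME

We prove Theorem 1 by finding a polynomial Lyapunov form for each linearized problem and then replacing $k$ by $q(x)$. The use of cross terms to produce dissipation follows the idea of Shizuta and Kawashima [11]. In this section $y_j$ denotes the linearization of $Y_j$ at $A_k$, so that $\delta w=\delta u+(k/\rho)\delta q$.

### A. The linearized problem

By the Cayley-Hamilton theorem, each Fourier mode obeys $\hat X_{tt}+\alpha\hat X_t+\beta\hat X=0$. Define

$$P_1=(\alpha_1M+i\beta_2)\hat X,\qquad P_2=(\alpha_1M+\alpha_1\alpha-i\beta_2)\hat X.$$

Differentiation gives

$$\alpha_1\partial_tP_1=-(\alpha_1\alpha-i\beta_2)P_1-h\hat X,\qquad \alpha_1\partial_tP_2=-i\beta_2P_2-h\hat X.$$

Combining these with the definitions of $P_1$ and $P_2$,

$$\partial_t(|P_1|^2+h|\hat X|^2)=-2\alpha_1|P_1|^2,\qquad \partial_t(|P_2|^2+h|\hat X|^2)=-2\alpha_1h|\hat X|^2. \tag{4.1}$$

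Take

$$\mathcal Q_k=L\sum_\xi\left[|P_1|^2+s|P_2|^2+4s(1+s)H|\hat X|^2\right]. \tag{4.2}$$

For $k\in S$, this is positive except on constant phase shifts. In physical space, $P_1$ and $P_2$ are real differential operators of order four applied to $\delta X$. Their lowest terms are

$$P_1=-4\rho^2(1,c_2)\,\delta w+\mathbf b(k)\,\delta u_x+\cdots,\qquad \partial_xP_2=4\rho^2(0,\delta q-c_2\delta u_x)+\cdots. \tag{4.3}$$

Here $\mathbf b$ is a smooth vector, and the dots involve only derivatives of $\delta X$ of order at least two. The term $i\beta_2$ cancels the remaining multiple of $\delta q$ in $P_1$, so $P_1$ is a linear function of $y_4$.

The cross terms of $\mathcal Q_k$ that contain an undifferentiated $\delta q$ can be integrated by parts. We use $\int\delta q\,\delta q_x=0$ and $\int\delta q\,\delta u_x=-\int\delta q_x\,\delta w$, and otherwise move one derivative onto $\delta q$. The result is

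$$\mathcal Q_k=\int\left[\tfrac12\eta''(k)\,\delta q^2+y_5\cdot\Sigma(k)y_5\right]dx,\qquad \eta''(k)=32\rho^4+8H(k,0)>0.$$

This defines $\eta$, up to an affine function, and $\Sigma$ in (2.2). The first variation of (2.2) at $A_k$ is $\eta'(k)\int\delta q=0$, and its Hessian is $\mathcal Q_k$.

By (4.1), $\dot{\mathcal Q}_k=-\int\mathcal D(k;y_6)\,dx$, where

$$\mathcal D=4\rho|P_1|^2+4|\partial_xP_1|^2+\sum_{j=0}^4\kappa_j(k)|\partial_x^{j+2}\delta X|^2,\qquad \sum_j\kappa_js^j=16(\rho+s)H. \tag{4.4}$$

### B. The nonlinear problem

Assume $q\in I$ and $|Y_3|\le\delta\le1$. Equation (1.1) becomes

$$X_t=-i\omega(q)+(1+ic_1)(X_{xx}+2iqu_x+u_x^2)-(1+ic_2)(1-q^2)(e^{2w}-1). \tag{4.5}$$

The first part of $F$ has derivative $-\int\eta''(q)q_x\varphi_t\,dx$. The term $\omega(q)$ contributes a total derivative, and what remains is at least quadratic in $Y_2$.

The time derivative of each component of $Y_5$ is a linear function of $Y_7$, with coefficients depending on $q$, plus a remainder $O(|Y_3||Y_6|)$. Indeed, each monomial in $\partial_x^jX_t$ with $j\le5$ carries at most seven derivatives, so at most one of its factors has order above three. Moreover $q_t=O(|Y_3|)$, and $\partial_x^7X$ enters linearly and is removed by one integration by parts. Thus

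$$\dot F=\int T(q;Y_6)\,dx+O\left(\delta\|Y_6\|^2\right), \tag{4.6}$$

where $T$ is quadratic in $Y_6$ and $\|\cdot\|$ is the $L^2$ norm.

Expanding (4.6) to second order at $A_k$ gives $\int T(k;y_6)=\dot{\mathcal Q}_k$. So $T+\mathcal D$ integrates to zero on all periodic perturbations. Reduction by parts then writes it as $\partial_x\Psi$, where $\Psi$ is a quadratic form in $(\delta\varphi,\delta q,y_5)$, smooth in $k$ (compare [12]).

In fact $\Psi$ depends only on $y_5$. The derivative with respect to $\delta\varphi$ commutes with $\partial_x$, and $\partial_x\Psi$ does not contain $\delta\varphi$. Hence $\partial\Psi/\partial\delta\varphi$ is a linear form with zero $x$-derivative, so it vanishes. The same argument then applies to $\delta q$.

Because $w_x=u_x+qq_x/(1-q^2)$, the vector $\partial_xY_5$ is the same linear function of $Y_6$ as in the linearized problem, with $k$ replaced by $q$. Therefore

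$$(T+\mathcal D)(q;Y_6)=\partial_x\left[\Psi(q;Y_5)\right]-q_x\Psi_k(q;Y_5),$$

and

$$\dot F=-\int\mathcal D(q;Y_6)\,dx+O\left(\delta\|Y_6\|^2\right). \tag{4.7}$$

It remains to bound $\int\mathcal D$ from below. Since $I\subset S$ is compact, $\sum\kappa_js^j\ge2c_0\sum_{j=0}^4s^j$ for some $c_0>0$, all $k\in I$ and all $s\ge0$.

Take a partition of unity $\sum\chi_i^2=1$ on the scale $\delta^{-1/2}$, repeating the period if necessary. On each support, $q$ varies by $O(\delta^{1/2})$. Commuting $\chi_i$ with a derivative also costs $O(\delta^{1/2})$. Parseval's identity applied to each $\chi_iX_{xx}$ gives, for small $\delta$,

$$\int\sum_j\kappa_j(q)|\partial_x^{j+2}X|^2dx\ge c_0\|X_{xx}\|_{H^4}^2.$$

Next substitute $u_x=w_x-qq_x/(1-q^2)$ in the nonlinear version of (4.3). On squaring, the cross term proportional to $ww_x$ integrates to $O(\delta)\|w\|^2$. Hence

$$\|w\|^2\le C\left(\|P_1\|^2+\|X_{xx}\|_{H^2}^2\right).$$

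Finally,

$$\|u_x\|^2=-\int u_{xx}w\,dx-\int\frac{q\,u_xq_x}{1-q^2}\,dx,$$

so $\|u_x\|^2\le C(\|w\|^2+\|X_{xx}\|^2)$.

Together these estimates give $\int\mathcal D\ge2c\|Y_6\|^2$, with $c$ independent of $L$ and of small $\delta$. Decreasing $\delta$ in (4.7) proves Theorem 1. ∎

## V. THE PHASE TURBULENCE REGIME

Let $1+c_1c_2<0$, so that $c_1\ne0$ and $c_1\ne c_2$. The uniform oscillation is unstable to the modes with

$$0<s<s_0=\xi_0^2=-\frac{2(1+c_1c_2)}{1+c_1^2}.$$

We apply Lemma 2 to the modulated amplitude waves born at $\xi_0$. Their existence and the supercritical character of the bifurcation at $k=0$ are known [13]. We derive the coefficients because their signs decide the argument.

### A. Modulated amplitude waves

Restrict (1.1) to fields $e^{ikx}W(\xi x)$, modulo a constant phase. At $(k,\xi)=(0,\xi_0)$, the only neutral modes of the TW are $e_+e^{\pm i\theta}$. All others are damped, and $\partial_\xi\lambda_+<0$.

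The equivariant center manifold theorem [14] gives a two-dimensional locally invariant manifold, of any prescribed finite smoothness, in any Sobolev space of high order. On it,

$$\dot Z=Z\,\gamma(|Z|^2,k,\xi),\qquad \gamma(0,k,\xi)=\lambda_+(k,\xi).$$

Waves correspond to ${\rm Re}\,\gamma=0$, and have $\Omega=-{\rm Im}\,\gamma$.

At $k=0$, reflection symmetry gives $\Omega=0$ and an even profile. Put

$$\tau=\frac{c_2-c_1}{1+c_1c_2},\qquad \zeta=1+i\tau,\qquad \ln W=u_0+\tilde X(\theta),\qquad \mu=\frac{s_0e^{2u_0}}{s},$$

with $\tilde X$ of mean zero. The profile equation is

$$\tilde X''+\tilde X'^2+\frac{1+i\omega}{(1+ic_1)s}+\frac{\zeta\mu}{2}e^{2{\rm Re}\tilde X}=0.$$

Let the first harmonic of ${\rm Re}\,\tilde X$ be exactly $\epsilon\cos\theta$. Then

$$\tilde X=\epsilon\zeta\cos\theta+\epsilon^2X_2\cos2\theta+O(\epsilon^3).$$

Write $u_2={\rm Re}\,X_2$. The second harmonic, the real part of the first harmonic, and the mean give respectively

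$$4X_2=-\tfrac12\zeta^2+\zeta\left(\tfrac12+u_2\right),$$

$$1=2\epsilon^2{\rm Re}(\zeta X_2)+\mu\left[1+\epsilon^2\left(\tfrac12+u_2\right)\right]+O(\epsilon^4),$$

$$(1+i\omega)\,s_0/s=(1+ic_2)\left[\mu(1+\epsilon^2)+\epsilon^2\zeta\right]+O(\epsilon^4).$$

The first relation yields $u_2=\tau^2/6$ and $X_2=\zeta(\tau^2/3-i\tau)/8$. The second then yields $\mu=1-\epsilon^2(6+9\tau^2-\tau^4)/12+O(\epsilon^4)$. From the third, up to $O(\epsilon^4)$,

$$\frac{s_0}{s}=1+\Lambda\epsilon^2,\qquad \omega=c_2+(1+c_2^2)\tau\epsilon^2,\qquad \Lambda=\frac{(\tau^2-3)(\tau^2-6)}{12}-c_2\tau. \tag{5.1}$$

The first term of $\Lambda$ is at least $-3/16$, and

$$-c_2\tau=1+\frac{1+c_2^2}{|1+c_1c_2|}>1.$$

Thus $\Lambda>0$, and ${\rm Re}\,\gamma$ has negative derivative in $|Z|^2$ at the bifurcation.

It follows that there is a neutral curve $\xi=\xi_n(k)$, even in $k$, with a family of waves on the side $\xi<\xi_n(k)$. Their frequencies $\omega$ and $\Omega$ are $C^1$ up to the curve. Each circle of waves is hyperbolic transversally to the symmetries, so the waves are regular. On the center manifold, the circle bounds a disc filled by orbits that run from the TW to the circle.

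At $(0,\xi_0)$, reflection symmetry gives $\omega_k=\Omega_\xi=0$. From (5.1), and from $\lambda^2+\alpha\lambda+\beta=0$ to first order in $k$,

$$\omega_\xi=-\frac{2(1+c_2^2)\tau}{\xi_0\Lambda},\qquad \Omega_k=\frac{2\xi_0(c_1-c_2)}{1+s_0}.$$

Since $\tau$ has the sign of $c_1-c_2$, we have $\omega_\xi\Omega_k<0$. Equation (3.5) is therefore **uniformly elliptic** near $(0,\xi_0)$, throughout the BF unstable region. This is the counterpart of the large-scale instability of cellular Kuramoto-Sivashinsky solutions near onset [15].

### B. Proof of Theorem 2

Let $F$ be a local Lyapunov functional near the uniform oscillation. All the waves and connecting orbits above lie in its domain if $(k,\xi)$ is close enough to $(0,\xi_0)$.

First, $\phi''(k)\le0$ for small $k$. Indeed $H(k,0)<0$, so for each small $\xi\ne0$ there is a growing mode. The Hessian at $A_k$ is nonincreasing along the linearized flow, so it is nonpositive on that mode. In the variables $(\delta u,\delta q)$, the mode tends as $\xi\to0$ to $(-k/\rho,1)$, the tangent to the family of TW. The symbol of the Hessian tends to the quadratic part of $\psi(e^u,q)$. Because $\psi_r=0$, its value on this tangent is $\phi''(k)/2$.

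Now set $G=\mathcal F(k,\xi)-\phi(k)$ for $\xi\le\xi_n(k)$. It has three properties.

* $G\le0$, because $\bar F$ does not increase along the connecting orbits.
* $G$ is $C^1$ up to the neutral curve, where $G=0$ and $\nabla G=0$. This holds because $\nabla\mathcal F=(J_1,J_2)$, which equals $(\phi',0)$ on a TW.
* $\mathcal LG=-\phi''\ge0$, where $\mathcal L$ is the elliptic operator in (3.5) divided by $\omega_\xi$.

By the strong maximum principle and Hopf's boundary lemma [16], a nonconstant subsolution has nonzero normal derivative at a boundary maximum. Hence $G\equiv0$.

Consequently, for $k=0$ and $\xi$ slightly below $\xi_0$, $\bar F$ is constant on the disc of connecting orbits. The tangent plane of this disc at the TW is the eigenspace of $\lambda_+$, and the TW is critical. So the Hessian vanishes on the modes $e_+$ for an interval of $\xi$. On this interval $\Delta=(1+s+\lambda_+)^2>0$. Lemma 3 with $\kappa=0$ completes the proof. ∎

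In the BF unstable region, the density of Graham's $\Phi$ is smooth at $r=1$ and reduces to $r^4-2r^2$ on uniform fields [4,5]. Its Hessian is therefore nonzero, and remains so when finitely many smooth gradient terms are added or modified. Every such functional increases on some fields arbitrarily close to the uniform oscillation, in any $C^N$ norm.

## VI. PHASE SINGULARITIES

Throughout this section $c_1\ne c_2$. We subtract a constant so that $f(0)=0$. Then (3.1) gives

$$\phi(k)\le\psi(r,k)\le0\qquad(0\le r^2\le1-k^2) \tag{6.1}$$

wherever $F$ is a Lyapunov functional. Since $\psi$ is even in $r$, it is a smooth function of $(r^2,k)$.

### A. A sum rule: proof of Theorem 3(ii)

The TW with $-1\le k\le1$ start and end at $A=0$. They form a closed curve of critical waves if we return from $k=1$ to $k=-1$ with $W=0$. We take $\xi=1$, $\Omega=0$, and a parametrization that stops at the two corners, so that the curve is smooth.

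On the TW we have $J_1=\phi'$, and on the return path $J_1=0$. Since $\phi(\pm1)=0$, Lemma 1 gives

$$0=-\int_{-1}^1\phi'\omega'\,dk=2(c_1-c_2)\int_{-1}^1\phi(k)\,dk. \tag{6.2}$$

By (6.1), $\phi\equiv0$, and then $\psi=0$ on all of $K_*$. ∎

As an illustration, $F_{GL}$ has $\phi=-(1-k^2)^2/2$. On a field whose wavenumber sweeps slowly through the band, $\dot F_{GL}$ tends to $\mp\frac{16}{15}(c_1-c_2)$, according to the direction of the sweep.

### B. Small amplitudes: proof of Theorem 3(i)

We use waves close to $z_1e^{ix}+z_2e^{-ix}$. Write

$$k_1=k,\qquad k_2=k+\xi,\qquad \omega_1=\omega,\qquad \omega_2=\omega+\Omega.$$

At $k_1=1$, $k_2=-1$, $\omega_1=\omega_2=c_1$, the linear part of $\mathcal G$ multiplies $e^{ij\theta}$ by $(1+ic_1)[1-(1-2j)^2]$. This vanishes only for $j=0,1$.

Phase rotations and translations rotate the amplitudes $z_1,z_2$ of these two harmonics independently. Lyapunov-Schmidt reduction therefore gives $z_1g_1=z_2g_2=0$, where the $g_j$ are smooth in $|z_1|^2$, $|z_2|^2$ and the parameters. Explicitly,

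$$g_1=1+i\omega_1-(1+ic_1)k_1^2-(1+ic_2)(|z_1|^2+2|z_2|^2)+O(|z|^4),$$

and $g_2$ follows by exchanging indices.

The Jacobian of $(g_1,g_2)$ with respect to $(|z_1|^2,|z_2|^2,\omega_1,\omega_2)$ is invertible. Solving $g_1=g_2=0$ gives a family of waves, regular when $z_1z_2\ne0$, and labelled by $p_j=1-k_j^2$. Up to $O(|p|^2)$,

$$p_1=|z_1|^2+2|z_2|^2,\qquad p_2=2|z_1|^2+|z_2|^2,\qquad \omega_j=c_1+(c_2-c_1)p_j.$$

The family fills a wedge whose edges are tangent to $p_2=2p_1$ and $p_1=2p_2$. The function $\mathcal F$ is smooth up to the edges and the corner, because it is a smooth function of $|z_1|^2$ and $|z_2|^2$.

On the edge $z_2=0$ the wave is the TW of wavenumber $k_1$, and $\bar F$ does not depend on $k_2$. So $\mathcal F=\phi(k_1)$ and $\mathcal F_{p_2}=0$ there. Likewise $\mathcal F_{p_1}=0$ on the edge $z_1=0$.

In these variables, Lemma 2 says that

$$k_1\mathcal F_{p_1}\,d\omega_1+k_2\mathcal F_{p_2}\,d\omega_2$$

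is closed. Suppose $\mathcal F$ has a first nonzero homogeneous Taylor term $\Pi(p_1,p_2)$ at the corner, of degree $m\ge1$. There $k_1=1$ and $k_2=-1$, so at lowest order closedness reads $(c_2-c_1)\Pi_{p_1p_2}=0$. Thus $\Pi=C_1p_1^m+C_2p_2^m$, and the edge conditions force $C_1=C_2=0$.

Hence $\mathcal F$ vanishes to infinite order at the corner, and so does $\phi$ at $k=1$. By (6.1), the Taylor series of $\psi$ in $(r^2,k)$ at $(0,1)$ vanishes. The coefficient of $r^2$ in $\psi$ is a polynomial in $k$, so it is identically zero. By phase and translation invariance, that polynomial is the symbol of the Hessian at $A=0$. ∎

### C. Analytic densities: proof of Theorem 3(iii)

Consider the uniform solution $A_*(t)$ with modulus $r(t)=(1+e^{-2t})^{-1/2}$. It runs from $A=0$ to the uniform oscillation, and $F=0$ on it by part (ii).

Let $G_m(r;B)$ be the coefficient of $\epsilon^m$ in $F[r(1+\epsilon B)]$. If all the $G_m$ vanish for $0<r\le1$, analyticity gives $E\equiv0$ on a connected neighbourhood of the jets of $K_*$, and we are done. Otherwise take the least $m$ for which $G_m\not\equiv0$. Since $E=0$ on these uniform fields, $m\ge2$.

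Write a nearby solution as $A_*(1+\epsilon B+O(\epsilon^2))$. The modes of $B$, regarded as a real two-component field, obey

$$\partial_t\hat B=\begin{pmatrix}-s-2r^2&c_1s\\-c_1s-2c_2r^2&-s\end{pmatrix}\hat B. \tag{6.3}$$

By minimality of $m$, the quantity $G_m(r(t);B(t))$ is nonincreasing.

The symbol $g(r;\xi_1,\dots,\xi_m)$ of $G_m$ is an $m$-linear form on $\mathbb C^2$. It is polynomial on the hyperplane $\sum\xi_l=0$ and analytic in $r$. Thus, for some $j\ge0$,

$$g=(1-r^2)^j\left[\tilde g+O(1-r^2)\right],\qquad \tilde g\not\equiv0.$$

We show that $\tilde g=0$, which is a contradiction.

For $0<s<1$, every solution of (6.3) satisfies $r|\hat B|=O(e^{(1-s)t})$ as $t\to-\infty$. As $t\to+\infty$, the matrix tends exponentially to (2.1) with $k=0$. For small $s>0$ that limit has distinct real eigenvalues. By Levinson's theorem [17], each of its eigenpairs $(\lambda,e)$ gives a real solution $e^{\lambda t}(e+o(1))$.

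Take any finite superposition $B$ of such solutions with $\lambda<0$. Since $G_m=O(r^m\|B\|_{C^n}^m)$, it tends to zero at both ends of the time axis. Being monotone, it vanishes for all $t$.

Now polarize, divide by $(1-r^2)^j$ and by the exponentials, and let $t\to\infty$. This shows that $\tilde g$ vanishes on every $m$-tuple of decaying eigenvectors with small nonzero commensurate wavenumbers. Such wavenumbers are dense in an open part of the hyperplane, so the same holds throughout that part.

If $c_1=0$, the eigenvalues are $-s$ and $-s-2$. Both eigenvectors decay, and $\tilde g=0$.

If $c_1\ne0$, we have

$$\tilde g(\xi_1,\dots,\xi_m)\left[e_-(\xi_1),\dots,e_-(\xi_m)\right]=0. \tag{6.4}$$

For $m\ge3$, the branch loci $\Delta(\xi_l^2)=0$ for different $l$ have no common component in the complexified hyperplane. Continuing (6.4) around one component replaces $e_-$ by $e_+$ in slot $l$ alone. So $\tilde g$ vanishes on all $2^m$ choices of eigenvectors, and $\tilde g=0$.

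For $m=2$, let $\mathcal Q$ be the form with symbol $\tilde g$. Divide $\dot G_2\le0$ by $(1-r^2)^j$ and let $r\to1$. Since $\partial_t(1-r^2)=-2r^2(1-r^2)$, this gives $\dot{\mathcal Q}\le2j\mathcal Q$. By (6.4) and Lemma 3, $\tilde g=0$.

Finally, if $f$ is analytic everywhere, then $E\equiv0$ everywhere and $F[A]=F[0]$. ∎

*Remark.* Phase invariance is not needed in part (iii). Averaging a general analytic $F$ over phase rotations gives an invariant Lyapunov functional, which is trivial. As $\dot F\le0$ has zero average, $F$ is conserved. Its lowest nonconstant Taylor term at $A=0$ is then conserved by $A_t=A+(1+ic_1)A_{xx}$. Each component of its symbol is therefore annihilated by a nonzero polynomial $\sum_l[1-(1\pm ic_1)\xi_l^2]$, and so vanishes.

## VII. CONCLUSIONS AND OUTLOOK

The three behaviours observed in Ref. [5] reflect properties of the CGLE itself, and not only of the approximations used to obtain $\Phi$.

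In the BF stable regime, five derivatives suffice for an exact local Lyapunov functional, and the local wavenumber need not be small. In the BF unstable regime, a finite expansion may be accurate, but it cannot be exactly monotone while it retains a nonzero Hessian. At phase singularities, a change from polar to Cartesian variables cannot give an exact nondegenerate functional of finite order. Among analytic local functionals valid for all fields, the line $c_1=c_2$ is the only case with a nonconstant example.

These results have limits. Theorem 1 concerns the functional (2.2), and does not assert that $\Phi$ itself is monotone. Theorems 2 and 3(i) leave room for degenerate functionals, and they do not estimate the size of the violations on a turbulent attractor. The existence of a nondegenerate functional near the uniform oscillation remains open on the BF line itself.

Nonlocal potentials, nonsmooth ones, and ones whose density depends on $L$ are not excluded. For $c_1\ne c_2$, any exact potential that covers phase singularities and ranks a TW below the zero state must be of one of these kinds.
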